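\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ci}{{\rm i}}
\newcommand{\re}{{\rm Re\,}}
\newcommand{\im}{{\rm Im\,}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\FT}[1]{\widehat{#1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{Harmonic lattices with velocity flips: corrections to local equilibrium to all orders and at all flip rates}
\author{Claude}
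\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the position--momentum correlations of harmonic lattices with random velocity flips, started from an arbitrary state of finite energy. Lukkarinen, Marcozzi and Nota found the first order correction to local equilibrium for a pinned chain of length $L$ with a large flip rate, at times of order $L^2$. We prove their formula in every dimension, with or without pinning, and with constants independent of the flip rate $\gamma\in(0,\infty)$. At diffusive times it holds for a mode of frequency $\omega$ once $\min(\gamma,\omega)$ exceeds a multiple of $\sqrt{\log L}/L$, and this threshold is sharp up to the constant. We also obtain the corrections of all higher orders. With pinning, the instantaneous temperature profile determines the correlations up to an error exponentially small in time. Finally, we prove the conjecture of the same authors for the steady state between two heat baths. There the first order formula is exact up to exponentially decaying boundary layers.
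\end{abstract}

\tableofcontents

\section{Introduction}

In the velocity flip model, a harmonic lattice follows its Hamiltonian dynamics and each particle reverses its velocity at independent Poisson times. The model goes back to \cite{FFL94}. The flips conserve energy and turn ballistic transport into diffusion. Hydrodynamic limits for the chain were derived in \cite{Simon,KOS18}, and a law of large numbers for the energy of the pinned chain was recently proven in \cite{KOS26}. These results describe macroscopic averages to leading order, at a fixed flip rate.

Pointwise estimates for the temperature profile, valid for arbitrary initial data, were obtained by Lukkarinen \cite{L14}. From them, Lukkarinen, Marcozzi and Nota \cite[Theorem 3.2]{LMN} deduced that the Wigner function of the second moments of a periodic chain of length $L$ satisfies
\begin{equation}\label{eq:LMN}
U_t(x,k)=T_t(x)U^{(0)}(k)+\ci\nabla T_t(x)\cdot U^{(1)}(k)+O(L^{-2}),\qquad t\ge c_0L^2 .
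\end{equation}
Here $T_t$ is the kinetic temperature and $U^{(0)},U^{(1)}$ are explicit matrices. Their theorem requires pinning, exponential decay of the interaction, an integral nondegeneracy condition, and a flip rate $\gamma$ larger than twice the highest phonon frequency. They also derived the formula from kinetic theory, without full proof, on scales large compared to the mean free path. They conjectured that it describes the bulk of a boundary driven steady state as well.

Our goal is to find the range of validity of \eqref{eq:LMN} and to complete the expansion. In the first part, Section \ref{sec:uniform}, we show that both questions are governed by one small parameter,
\[
\vep=\frac{\gamma^{-1}+\omega(k)^{-1}}{\sqrt{t/\gamma}},
\]
where $\omega$ is the dispersion relation. The first order formula holds with an error of order $\vep^2$ as soon as $\vep^{-2}$ is logarithmically large. The expansion containing all terms of degree less than $N$ has an error of order $(C\sqrt N\vep)^N$. The constants depend only on the interaction, so the estimates cover fixed, vanishing and diverging flip rates at once. Pinning is not needed and the dimension is arbitrary. For the longest waves of an unpinned lattice no local formula can hold. We give a formula with memory which includes these waves.

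As in \cite{L14,LMN}, we regard the noise as friction plus a source proportional to $T_t$. As in \cite{KOS18}, we take Fourier and Laplace transforms of the Wigner function. The observation behind the uniform bounds is that the position--position and momentum--momentum correlations together satisfy a damped wave equation, whose damping lies between $\gamma$ and $3\gamma$. It is well known that such equations behave at large times like parabolic ones \cite{CH}. Here this yields bounds on all space and time derivatives of $T_t$ in terms of the energy alone. In the pinned case we then eliminate the time derivatives by means of the diffusive eigenvalue. This last step is familiar from linear kinetic theory \cite{EP,KK} and from quantum chains with dephasing \cite{EG}.

In the second part, Section \ref{sec:ness}, we prove the steady state conjecture for every $\gamma>0$. It was noticed in \cite{DKL} that the stationary second moments are those of a chain with self-consistent reservoirs. For that chain, with nearest neighbour interactions, Bonetto, Lebowitz and Lukkarinen \cite{BLL} proved Fourier's law and local equilibrium with an error $O(L^{-1/2})$. We start from their representation of the covariance as a linear function of the temperatures.

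Section \ref{sec:discussion} discusses the scope of the results. The Appendices contain two explicit computations and the examples which show sharpness.

\section{Evolution of the second moments}\label{sec:model}

Let $\Lambda_L=(\Z/L\Z)^d$, $d\ge1$, and let $\Lambda_L^*=(L^{-1}\Z/\Z)^d\subset\T^d$ be the dual lattice. We write $|k|$ for the distance from $k$ to $0$ in $\T^d=(\R/\Z)^d$, and
\[
\FT f(k)=\sum_x f(x)\rme^{-2\pi\ci k\cdot x},\qquad \int\rmd k=L^{-d}\sum_{k\in\Lambda_L^*}.
\]
The interaction is an even summable function $\Phi:\Z^d\to\R$ with $\FT\Phi\ge0$. We set $\omega=\FT\Phi^{1/2}$ and $v=\nabla\omega/(2\pi)$. The symbol $\Phi_L$ denotes both the periodization of $\Phi$ and the operator of convolution with it. The Hamiltonian is $H=\frac12(p\cdot p+q\cdot\Phi_Lq)$, and each $p_x$ changes sign at rate $\gamma/2$. The initial state is arbitrary, subject to
\[
E:=\E[H]<\infty .
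\]
We call the lattice \emph{pinned} if $\min\omega>0$. If $\omega(0)=0$, we measure the displacements from the centre of mass, so that $\FT q(0)=0$.

With $X_x=(q_x,p_x)^\top$, define
\begin{equation}\label{eq:U}
C_t(x,y)=\E[X_x(t)X_y(t)^\top],\quad T_t(x)=\E[p_x(t)^2],\quad
U_t(x,k)=\sum_{y}\rme^{-2\pi\ci k\cdot y}C_t(x,x+y).
\end{equation}
This is the Wigner function used in \cite{LMN}. Its Fourier transform in $x$ is $\FT U_t(\eta,k)=\E[\FT X(\eta-k)\FT X(k)^\top]$. The discrete gradient $\nabla_jT(x)=T(x+e_j)-T(x)$ becomes multiplication by
\[
\zeta_j=\rme^{2\pi\ci\eta_j}-1 .
\]

Fix $\eta\in\Lambda_L^*$ and abbreviate
\[
\omega_1=\omega(k-\eta),\quad \omega_2=\omega(k),\quad a=\omega_1^2,\quad b=\omega_2^2,\quad W_i=\diag(\omega_i,1).
\]
We work with $w_t(k)=W_1\FT U_t(\eta,k)W_2$. Let $|\cdot|$ be the Hilbert--Schmidt norm of a matrix, and let $\mean{\cdot,\cdot}$ and $\norm{\cdot}$ refer to $L^2(\Lambda_L^*,\rmd k;\C^{2\times2})$. Conservation of energy and the Schwarz inequality give
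\begin{equation}\label{eq:apriori}
\int\rmd k\,|w_t(k)|\le2E,\qquad\text{and hence}\qquad \norm{w_t}\le\max_k|w_t(k)|\le2EL^d .
\end{equation}

On second moments, the flips act as a friction force $-\gamma p$, together with a source $2\gamma T_t(x)$ in the equation for $\E[p_x^2]$. Let $u=\diag(0,1)$, regarded also as a constant function of $k$. Then $\FT T_t(\eta)=\mean{u,w_t}$ and
\begin{equation}\label{eq:evol}
\partial_tw_t=Gw_t:=G^0w_t+2\gamma\mean{u,w_t}u,
\end{equation}
where
\[
(G^0w)(k)=A(\omega_1)w(k)+w(k)A(\omega_2)^\top,\qquad
A(\omega)=\begin{pmatrix}0&\omega\\-\omega&-\gamma\end{pmatrix}.
\]
For $\lambda\in\C$ put $s=\lambda+\gamma$ and
\begin{gather}
\Delta_0=\gamma\lambda+a+b,\qquad \Delta=s^2(\lambda^2+2\Delta_0)+(a-b)^2,\nonumber\\
S=S(\lambda,a,b)=\frac{2\gamma}{\Delta}
\begin{pmatrix}2s&\lambda s+a-b\\ \lambda s+b-a& s(\lambda s+a+b)\end{pmatrix}.\label{eq:S}
\end{gather}
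We check in Appendix \ref{app:comp} that
\begin{equation}\label{eq:Sres}
2\gamma(\lambda-G^0)^{-1}u=W_1SW_2,\qquad
1-S^{22}=\frac{\lambda s(\lambda s+2a+2b)+(a-b)^2}{\Delta}.
\end{equation}

The Laplace transform of $\FT T_t(\eta)$ is the rational function $\widetilde T(\lambda)=\mean{u,(\lambda-G)^{-1}w_0}$. For a rational matrix function $F$, let $F(\partial_t)\FT T_t$ denote the sum of all residues of $\rme^{\lambda t}F(\lambda)\widetilde T(\lambda)$. For a polynomial $F$ this has its usual meaning. If $F$ vanishes at infinity, it is the time convolution of $\FT T$ with the inverse Laplace transform of $F$. Duhamel's formula for \eqref{eq:evol} thus reads
\begin{equation}\label{eq:duhamel}
w_t=\rme^{tG^0}w_0+(W_1SW_2)(\partial_t)\FT T_t .
\end{equation}

\section{Uniform estimates for arbitrary flip rates}\label{sec:uniform}

\subsection{The main results}

\begin{assumption}\label{ass}
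The interaction $\Phi:\Z^d\to\R$ has the following properties.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item \emph{(symmetry)} $\Phi(-x)=\Phi(x)$.
\item \emph{(finite second moment)} $\sum_x|x|^2|\Phi(x)|<\infty$.
\item \emph{(stability)} There is $c>0$ such that $\FT\Phi(k)\ge c|k|^2$ on $\T^d$.
\item \emph{(connectivity)} The support of $\Phi$ generates the group $\Z^d$.
\end{enumerate}
\end{assumption}

This includes the nearest neighbour lattice with or without pinning. It also includes every interaction allowed in \cite{LMN}. Indeed, if connectivity fails in $d=1$, then $\omega$ has a period $1/n$ with $n\ge2$, and the integral in their nondegeneracy condition vanishes at that shift.

Assumption \ref{ass} is in force from now on. In this Section, the positive constants $C,c,C_0,c_i,L_0$ depend only on $\Phi$, and $L\ge L_0$. In particular, they do not depend on $\gamma,L,t,x,k$, on the initial state, or on the order $N$ of the expansion.

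For $\omega(k)>0$ and $t>0$, define
\begin{equation}\label{eq:scales}
\ell=\frac1\gamma+\frac1{\omega(k)},\quad \tau=\gamma\ell^2,\quad R=\sqrt{\frac t\gamma},\quad
\vep=\frac\ell R=\sqrt{\frac\tau t},\quad \Theta=\frac{E}{\min(R,L)^d},\quad \chi=2+\frac1\gamma .
\end{equation}
Thus $\tau$ is the relaxation time of the mode $k$, and $R$ is the diffusion length. The quantity $\Theta$ is the temperature scale obtained by spreading the energy over that length. We measure correlations in energy units, using the norm $|M|_k=|W_2MW_2|$. For a pinned lattice it is equivalent to $|M|$, uniformly in $k$. Finally, let
\[
U^{(0)}(k)=\begin{pmatrix}\omega(k)^{-2}&0\\0&1\end{pmatrix},\qquad
U^{(1)}_j(k)=-\frac{v_j(k)}{\omega(k)}\begin{pmatrix}\omega(k)^{-2}&-\gamma^{-1}\\ \gamma^{-1}&0\end{pmatrix}.
\]

\begin{theorem}\label{th:first}
Let $\gamma>0$, $x\in\Lambda_L$, and $k\in\Lambda_L^*$ with $\omega(k)>0$. If $\vep^{-2}\ge C_0\log(L\chi)$, then
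\begin{equation}\label{eq:first}
\bigl|U_t(x,k)-T_t(x)U^{(0)}(k)-\ci\nabla T_t(x)\cdot U^{(1)}(k)\bigr|_k\le C\,\Theta\,\vep^2 .
\end{equation}
\end{theorem}

For a pinned lattice with fixed $\gamma$ and bounded energy density, this gives \eqref{eq:LMN}. In that case the theorem already applies at times of order $\log L$.

For the higher orders, suppose that $\Phi$ decays exponentially. Then $a=\FT\Phi(k-\eta)$ extends analytically to small complex $\zeta$:
\[
a(\zeta)=\sum_x\Phi(x)\rme^{-2\pi\ci k\cdot x}\prod_j(1+\zeta_j)^{x_j}.
\]
Define matrices $U_{m,\alpha}(k)$, which do not depend on $L$, by the Taylor expansion
\[
S(\lambda,a(\zeta),b)=\sum_{m,\alpha}U_{m,\alpha}(k)\,\lambda^m\zeta^\alpha .
\]

\begin{theorem}\label{th:all}
Suppose in addition that $\Phi$ decays exponentially. Let $\gamma,x,k$ be as in Theorem \ref{th:first}, let $N\ge1$, and assume that
\begin{equation}\label{eq:cond}
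\vep^{-2}\ge C_0\log(L\chi^N).
\end{equation}
\emph{(a)} We have
\[
\Bigl|U_t(x,k)-\sum_{2m+|\alpha|<N}U_{m,\alpha}(k)\,\partial_t^m\nabla^\alpha T_t(x)\Bigr|_k\le\Theta\,(C\sqrt N\,\vep)^N .
\]
\emph{(b)} Suppose that the lattice is pinned, and let $\ell_*=\gamma^{-1}+(\min\omega)^{-1}$. For $|\zeta|_\infty\le c/\ell_*$, the equation $\int\rmd k\,S^{22}(\lambda,a(\zeta),b)=1$ has exactly one root $\lambda_L(\zeta)$ in the disc $|\lambda|\le c/(\gamma\ell_*^2)$. The series
\[
V(\zeta,k):=S(\lambda_L(\zeta),a(\zeta),b)=\sum_\alpha V_\alpha(k)\zeta^\alpha
\]
converges for these $\zeta$, and
\[
\Bigl|U_t(x,k)-\sum_{|\alpha|<N}V_\alpha(k)\nabla^\alpha T_t(x)\Bigr|_k\le\Theta\,(C\sqrt N\,\vep)^N .
\]
\end{theorem}

At fixed $\gamma$ one may take $N$ to be a small multiple of $\vep^{-2}$. In (b), the profile $T_t$ then determines $U_t$ up to an error exponentially small in $t$. At diffusive times the error is exponentially small in $L^2$.

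Without pinning, these theorems leave out the modes with $|k|$ of order $1/R$, up to a logarithm. The next result includes them. Let $Z_t$ be the matrix of second moments for the damped equations $\dot q=p$, $\dot p=-\Phi_Lq-\gamma p$, with the same initial state. Let $\mathsf T_t=\diag(T_t(x))_{x\in\Lambda_L}$, and let $Y_t$ solve
\[
\gamma\,\partial_tY_t=-\Phi_LY_t-Y_t\Phi_L+2\mathsf T_t,\qquad Y_0=0 .
\]

\begin{theorem}\label{th:memory}
Let $\mathcal W=\diag(\Phi_L^{1/2},1)$ or $\mathcal W=\diag(\nabla_j,1)$, and suppose that $\gamma t\ge C_0\log(L\chi)$. Then the Wigner function of the matrix
\[
\mathcal W\left[C_t-Z_t-\begin{pmatrix}Y_t&\gamma^{-1}(\mathsf T_t-Y_t\Phi_L)\\ \gamma^{-1}(\mathsf T_t-\Phi_LY_t)&\mathsf T_t\end{pmatrix}\right]\mathcal W^\top
\]
is bounded by $C\Theta/(\gamma t)$ for all $x$ and $k$. Consequently, so is every entry of this matrix.
\end{theorem}

The following statements are proven in Appendix \ref{app:sharp}.

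\begin{proposition}\label{prop:sharp}
\emph{(a)} If $k\ne-k$, there is a translation invariant initial state with $E>0$ for which $|U_t(x,k)|_k\ge\frac12E\rme^{-9/\vep^2}$ at all times, while $T_t\le2EL^{-d}$ and $\nabla T_t=0$.

\emph{(b)} Let $\Phi$ be pinned and exponentially decaying, and let $C\sqrt{\log L}/L\le\gamma\le1$. There are $c_0=c_0(\Phi)>0$ and an initial state with $E>0$ such that, when $R=c_0L$, the left side of \eqref{eq:first} is at least $c\,\Theta\vep^2$ for some $x,k$.

\emph{(c)} Let $d=1$, and let $\Phi$ be pinned and satisfy Assumption \ref{ass}, except that its support generates $n\Z$ with $n\ge2$. Then \eqref{eq:first} fails for large $L$ divisible by $n$.
\end{proposition}

Consider diffusive times, when $R$ is comparable to $L$. Theorem \ref{th:first} then applies if $\min(\gamma,\omega(k))\ge C\sqrt{\log L}/L$. By (a), even the leading term can be wrong by a power of $L$ if $\min(\gamma,\omega(k))\le c\sqrt{\log L}/L$.

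\subsection{Estimates for the Laplace transform}

Since $\FT\Phi$ is nonnegative and has bounded second derivatives, $|\nabla\FT\Phi|\le C\omega$. Thus $v$ is bounded and $\omega$ is Lipschitz. We claim that
\begin{equation}\label{eq:omega}
|\omega_1-\omega_2|\le C|\eta|,\qquad \omega_1+\omega_2\ge c|\eta|,\qquad \int\rmd k\,(\omega_1-\omega_2)^2\ge c|\eta|^2 .
\end{equation}
The first bound is the Lipschitz property, and the second follows from stability. For the third, choose a finite subset $\mathcal F$ of the support of $\Phi$ which generates $\Z^d$ and does not contain $0$. For $L\ge L_0$ its points are distinct modulo $L$, and $|\Phi_L|\ge c$ on $\mathcal F$. By Plancherel's theorem,
\[
C\int\rmd k\,(\omega_1-\omega_2)^2\ge\int\rmd k\,(a-b)^2=\sum_{x\in\Lambda_L}\Phi_L(x)^2|\rme^{2\pi\ci\eta\cdot x}-1|^2\ge c\sum_{x\in\mathcal F}|\rme^{2\pi\ci\eta\cdot x}-1|^2 .
\]
Each $e_j$ is a sum of elements of $\pm\mathcal F$, so the last sum is at least $c|\zeta|^2\ge c|\eta|^2$.

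\subsubsection{The damped wave equation}

Split $w$ into $f=(w^{11},w^{22})$ and $g=(w^{12},w^{21})$. Then \eqref{eq:evol} becomes
\begin{equation}\label{eq:fg}
\dot f=-B^\top g-2\gamma\Pi f,\qquad \dot g=Bf-\gamma g,\qquad
B=\begin{pmatrix}-\omega_2&\omega_1\\-\omega_1&\omega_2\end{pmatrix},
\end{equation}
where $\Pi f=(0,f_2-\int\rmd k\,f_2)$ is an orthogonal projection. Eliminating $g$ gives
\[
\ddot f+\gamma(1+2\Pi)\dot f+Kf=0,\qquad K=B^\top B+2\gamma^2\Pi\ge0 .
\]
Correspondingly, for $s\ne0$ the equation $(\lambda-G)(f,g)=(f_0,g_0)$ is equivalent to
\begin{equation}\label{eq:Q}
Q(\lambda)f=sf_0-B^\top g_0,\quad g=\frac{g_0+Bf}{s},\qquad Q(\lambda)=\lambda^2+\lambda\gamma(1+2\Pi)+K .
\end{equation}
For a unit vector $f$,
\begin{equation}\label{eq:range}
\mean{f,Q(\lambda)f}=\lambda(\lambda+\gamma_f)+\mean{f,Kf},\qquad\text{with }\gamma_f\in[\gamma,3\gamma].
\end{equation}
Formulas \eqref{eq:fg}--\eqref{eq:range} also hold for $G^0$, with $\Pi$ replaced by the projection $f\mapsto(0,f_2)$.

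\begin{lemma}\label{lem:K}
$K\ge c\min(\gamma,|\eta|)^2$.
\end{lemma}

\begin{proof}
We may assume $\eta\ne0$. Let $\delta=\omega_1-\omega_2$. Pointwise in $k$,
\[
2|Bf|^2=\delta^2|f_1+f_2|^2+(\omega_1+\omega_2)^2|f_1-f_2|^2 .
\]
Hence $\norm{Bf}\ge\norm{\delta f_2}$ and $\norm{Bf}\ge c|\eta|\norm{f_1-f_2}$. For the mean $m=\int\rmd k\,f_2$, \eqref{eq:omega} gives
\[
c|\eta||m|\le\norm{\delta m}\le\norm{Bf}+C|\eta|\norm{\Pi f}.
\]
Since $\norm{f_2}\le|m|+\norm{\Pi f}$, we obtain $\norm f\le C(|\eta|^{-1}\norm{Bf}+\norm{\Pi f})$. This is the claim.
\end{proof}

Let $c_1\le1/200$ be a small constant, and define
\[
r=c_1\min(\gamma,|\eta|^2/\gamma),\qquad
\Sigma=\{0<|\lambda|\le r\}\cup\{0<|\lambda|\le\gamma/100,\ |\arg\lambda|\le3\pi/4\}.
\]

\begin{lemma}\label{lem:near}
If $c_1$ is small enough, then for all $\lambda\in\Sigma$ and all $k$,
\[
|W_1SW_2|\le C,\qquad |\widetilde T(\lambda)|\le CE/|\lambda| .
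\]
\end{lemma}

\begin{proof}
We use repeatedly that $|z+y|\ge\frac12\max(|z|,y)$ if $|\arg z|\le5\pi/6$ and $y\ge0$.

By \eqref{eq:omega} we may assume $\gamma r\le(a+b)/2$. In both parts of $\Sigma$ we then have
\begin{equation}\label{eq:D0}
|\Delta_0|\ge\tfrac12\max(\gamma|\lambda|,a+b),\qquad|\arg\Delta_0|\le3\pi/4 .
\end{equation}
In particular $|\lambda^2/(2\Delta_0)|\le|\lambda|/\gamma$, and so
\begin{equation}\label{eq:D}
\Delta=2\gamma^2\Delta_0(1+\theta)+(a-b)^2,\qquad|\theta|\le4|\lambda|/\gamma\le1/25 .
\end{equation}
It follows that $|\Delta|\ge c[\gamma^3|\lambda|+\gamma^2(a+b)+(a-b)^2]$. This bounds the four entries of $W_1SW_2$, because $|s|\le2\gamma$, $\omega_i|\lambda|\le\omega_i^2+|\lambda|^2$ and $\gamma\omega_i|a-b|\le\gamma^2\omega_i^2+(a-b)^2$.

At fixed $k$, the operator $G^0$ is a $4\times4$ matrix. By \eqref{eq:fg}, its transpose is $JG^0J$, where $J(f,g)=(f,-g)$. The row of $(\lambda-G^0)^{-1}$ indexed by the entry $22$ therefore agrees, up to signs, with the column computed in \eqref{eq:Sres}. With \eqref{eq:apriori} this gives
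\begin{equation}\label{eq:row}
|\mean{u,(\lambda-G^0)^{-1}w_0}|\le\frac E\gamma\max_k|W_1SW_2| .
\end{equation}

Next, \eqref{eq:range} has modulus at least $c\gamma|\lambda|$ on $\Sigma$. In the sector this holds because $|\arg(\lambda(\lambda+\gamma_f))|\le5\pi/6$. In the disc it holds because $|\lambda(\lambda+\gamma_f)|\le4\gamma r$, while $K\ge8\gamma r$ by Lemma \ref{lem:K} if $c_1$ is small. Thus $\norm{Q(\lambda)^{-1}}\le C/(\gamma|\lambda|)$. As $u$ has no $g$-component, \eqref{eq:Q} yields $|\mean{u,(\lambda-G)^{-1}u}|\le C/|\lambda|$.

Finally, $G-G^0$ has rank one. The resolvent identity gives, as identities between rational functions,
\begin{equation}\label{eq:rankone}
\widetilde T(\lambda)=\bigl(1+2\gamma\mean{u,(\lambda-G)^{-1}u}\bigr)\mean{u,(\lambda-G^0)^{-1}w_0}
=\frac{\mean{u,(\lambda-G^0)^{-1}w_0}}{1-\int\rmd k\,S^{22}} .
\end{equation}
The middle expression is bounded by $C(1+\gamma/|\lambda|)E/\gamma\le CE/|\lambda|$.
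\end{proof}

Only the $L^1$-norm of $w_0$ enters \eqref{eq:row}. This is why no regularity of the initial state is needed.

\subsubsection{Inversion of the transform}

Choose $\mu=C(\gamma+\gamma^{-1})$ larger than $2\norm G$, $2\norm{G^0}$, $\gamma$ and $4\gamma^{-1}\max\FT\Phi$. Note that $\mu\le C\gamma\chi^2$ and $1\le\gamma\chi$. We use a closed contour $\Gamma=\Gamma'\cup\Gamma''$.

The inner part $\Gamma'$ consists of the two segments $\arg\lambda=\pm3\pi/4$, $r\le|\lambda|\le\gamma/100$, joined by the arc $|\lambda|=r$ through $-r$. The outer part $\Gamma''$ runs vertically from the two ends of $\Gamma'$ to $\im\lambda=\pm\mu$, then horizontally to $\re\lambda=-\mu$, and is closed by a vertical segment. We have $\re\lambda\le-|\lambda|/2$ on $\Gamma'$ and $\re\lambda\le-\gamma/200$ on $\Gamma''$. If $\eta=0$, then $r=0$ and $\Gamma'$ passes through the origin.

\begin{lemma}\label{lem:contour}
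The poles of $W_1SW_2$ lie inside $\Gamma$, and $|W_1SW_2|\le C\chi^3$ on $\Gamma''$. Let $F$ be a rational matrix function whose poles lie inside $\Gamma$, with $F(0)=0$ if $\eta=0$. Then, in any matrix norm,
\begin{equation}\label{eq:contour}
|F(\partial_t)\FT T_t|\le CE\int_{\Gamma'}|F(\lambda)|\,\rme^{-t|\lambda|/2}\frac{|\rmd\lambda|}{|\lambda|}
+CEL^d\chi^5\rme^{-\gamma t/200}\max_{\Gamma''}|F| .
\end{equation}
\end{lemma}

\begin{proof}
If $\re\lambda\ge-\gamma/4$, the imaginary part of \eqref{eq:range} has modulus at least $\gamma|\im\lambda|/2$. For $\lambda>0$, \eqref{eq:range} is positive. Hence any eigenvalue of $G$ or $G^0$ which is not inside $\Gamma$ belongs to $[-r,0]$.

By Lemma \ref{lem:near}, $W_1SW_2$ has no pole in this interval, and $\widetilde T$ has at most a simple pole at $0$. If $\eta\ne0$ that pole is absent, since $Q(0)=K$ is invertible. Therefore $F(\partial_t)\FT T_t=(2\pi\ci)^{-1}\oint_\Gamma\rme^{\lambda t}F\widetilde T\,\rmd\lambda$.

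On the two vertical segments attached to $\Gamma'$ we have $|\im\lambda|\ge\gamma/200$. There $\norm{Q^{-1}}\le C\gamma^{-2}$, $c\gamma\le|s|\le C\gamma\chi^2$ and $\norm B\le C\gamma\chi$. By \eqref{eq:Q}, the resolvents of $G$ and $G^0$ are bounded by $C\chi^3/\gamma$. On the rest of $\Gamma''$ they are bounded by $2/\mu\le2/\gamma$. Since $G^0$ acts separately at each $k$, this proves the bound on $W_1SW_2$. The length of $\Gamma''$ is at most $C\gamma\chi^2$, so \eqref{eq:apriori} gives the second term of \eqref{eq:contour}. The first term comes from Lemma \ref{lem:near}.
\end{proof}

We shall combine this with two elementary bounds. For $N\ge1$,
\begin{equation}\label{eq:elem}
\int_{\Gamma'}|\lambda|^{N/2}\rme^{-t|\lambda|/2}\frac{|\rmd\lambda|}{|\lambda|}\le\Bigl(\frac{CN}t\Bigr)^{N/2}\rme^{-tr/4},
\qquad E\int\rmd\eta\,\rme^{-cR^2|\eta|^2}\le C\Theta .
\end{equation}
For the first, extract the factor $\rme^{-tr/4}$. What remains is a Gamma integral on the segments, and on the arc we use $y^{N/2}\rme^{-y}\le N^{N/2}$. The second follows from $L^{-1}\sum_{n\in\Z}\rme^{-c(Rn/L)^2}\le L^{-1}+CR^{-1}$.

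\subsection{Proof of Theorems \ref{th:first} and \ref{th:all}}

Fix $k$ with $\omega=\omega(k)>0$. We treat Theorem \ref{th:first} as the case $N=2$. After enlarging its constant $C_0$, its hypothesis implies \eqref{eq:cond}.

\subsubsection{Expansion of $S$}

Let $\lambda$ and $a$ be complex, with $|\lambda|\le\sigma/\tau$ and $|a-b|\le\sigma\omega/\ell$. Then
\[
|\lambda|\le\sigma\min(\gamma,b/\gamma)\le\sigma\omega,\qquad|a-b|\le\sigma\min(b,\gamma\omega).
\]
For $\sigma$ at most a small constant $c_2$, formula \eqref{eq:S} therefore gives
\begin{equation}\label{eq:polydisc}
\Delta=4\gamma^2b\,(1+O(\sigma)),\qquad|S|_k\le C .
\end{equation}
Moreover,
\begin{equation}\label{eq:ab}
a-b=2\ci\omega\,v\cdot\zeta+O(|\zeta|^2),\qquad\text{so}\qquad|a-b|\le C\omega|\zeta|\quad\text{for }|\zeta|\le c/\ell .
\end{equation}
This holds for real $\eta$ under Assumption \ref{ass}, and for complex $\zeta$ if $\Phi$ decays exponentially.

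Let $P(\lambda,\zeta)=U^{(0)}+\ci\zeta\cdot U^{(1)}$ in the case of Theorem \ref{th:first}. Let $P=\sum_{2m+|\alpha|<N}U_{m,\alpha}\lambda^m\zeta^\alpha$ in the case of Theorem \ref{th:all}(a). Put $\xi=\sqrt{\tau|\lambda|}+\ell|\eta|$. We claim that, for a small constant $c_3\le1$,
\begin{equation}\label{eq:P}
|P|_k\le(C+C\xi)^N\ \text{ for all }\lambda,\eta,\qquad|S-P|_k\le(C\xi)^N\ \text{ if }\xi\le c_3 .
\end{equation}
In the second case, \eqref{eq:polydisc}, \eqref{eq:ab} and Cauchy's estimates give $|U_{m,\alpha}|_k\le C(C\tau)^m(C\ell)^{|\alpha|}$. Summing geometric series proves \eqref{eq:P}. In the first case, \eqref{eq:S} gives
\[
S(0,b,b)=U^{(0)},\qquad\partial_aS(0,b,b)=\frac1{2b}\begin{pmatrix}-b^{-1}&\gamma^{-1}\\-\gamma^{-1}&0\end{pmatrix}.
\]
Thus $P=S(0,b,b)+2\ci\omega(v\cdot\zeta)\,\partial_aS(0,b,b)$. By Cauchy's estimates in $(\lambda,a)$ and \eqref{eq:ab},
\[
|S-P|_k\le C\bigl(\tau|\lambda|+(\ell/\omega)^2|a-b|^2+(\ell/\omega)|\zeta|^2\bigr)\le C\xi^2 .
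\]
Also $|U^{(1)}_j|_k\le C\ell$. This proves \eqref{eq:P}.

\subsubsection{Estimate of the remainder}\label{sec:remainder}

The quantity to be estimated is $\int\rmd\eta\,\rme^{2\pi\ci\eta\cdot x}\mathcal R(\eta)$, where
\[
\mathcal R(\eta)=\FT U_t(\eta,k)-P(\partial_t,\zeta)\FT T_t(\eta).
\]
Call a term \emph{negligible} if it is bounded by $E(L\chi^N)^C\rme^{-c/\vep^2}$, with $C$ and $c$ independent of $C_0$. If $C_0$ is large, \eqref{eq:cond} bounds such a term by
\[
EL^{-d}\rme^{-c/(2\vep^2)}\le\Theta(C\sqrt N\vep)^N .
\]
Note also that \eqref{eq:cond} makes $N\vep^2$ as small as we wish.

Two terms are negligible for every $\eta$. The first is $(\rme^{tG^0}w_0)(k)=\rme^{tA(\omega_1)}w_0(k)\rme^{tA(\omega_2)^\top}$. The left factor is a contraction, and the right factor is bounded by $C\rme^{-ct/\tau}$ by Appendix \ref{app:comp}. So the claim follows from \eqref{eq:apriori}.

The second is the last term of \eqref{eq:contour}, for any $F$ bounded on $\Gamma''$ by $C\chi^3+(C+C\xi)^N$. To see this, let $y=\gamma\ell\ge1$. On $\Gamma''$ we have $\xi\le C\ell(\sqrt{\gamma\mu}+1)\le Cy\chi$. Since $\gamma t=y^2/\vep^2$ and $N\vep^2$ is small,
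\[
y^N\rme^{-\gamma t/200}\le\exp\Bigl(y^2\Bigl(N-\frac1{200\vep^2}\Bigr)\Bigr)\le\rme^{-c/\vep^2}.
\]

\emph{Long waves: $\ell|\eta|\le c_3$.} For small $c_3$ we have $\omega_1\ge\omega/2$, so $|M|_k\le2|W_1MW_2|$ for every matrix $M$. By \eqref{eq:duhamel}, $\mathcal R$ equals $(S-P)(\partial_t)\FT T_t$ up to a negligible term.

The bound $|S-P|_k\le(C\xi)^N$ holds on all of $\Gamma'$. Where $\xi\le c_3$ it is part of \eqref{eq:P}. Where $\xi>c_3$ it follows from Lemma \ref{lem:near} and the first bound in \eqref{eq:P}. In particular, $S-P$ vanishes at $\lambda=0$ if $\eta=0$.

Since $|\eta|\le\gamma$, we have $r=c_1|\eta|^2/\gamma$. Hence $\xi\le C\sqrt{\tau|\lambda|}$ on $\Gamma'$, and $tr=c_1R^2|\eta|^2$. Lemma \ref{lem:contour} and \eqref{eq:elem} now give
\begin{equation}\label{eq:long}
|\mathcal R(\eta)|_k\le E(C\sqrt N\vep)^N\rme^{-c_1R^2|\eta|^2/4}+\text{a negligible term}.
\end{equation}

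\emph{Short waves: $\ell|\eta|>c_3$.} Now $\tau r=c_1\ell^2\min(\gamma,|\eta|)^2\ge c$, so $tr\ge c/\vep^2$. Since $|\eta|\le C\chi\min(\gamma,|\eta|)$, we also have $1+\xi\le C\chi\sqrt{\tau|\lambda|}$ on $\Gamma'$. Both $|W_1SW_2|$ and $|P|_k$ are thus bounded there by $(C\chi\sqrt{\tau|\lambda|})^N$. For either function, the first term of \eqref{eq:contour} is at most $E(C\chi\sqrt N\vep)^N\rme^{-tr/4}$, which is negligible.

Therefore $|w_t(k)|$ and $|P(\partial_t,\zeta)\FT T_t|_k$ are negligible. So is $|\FT U_t(\eta,k)|_k$, because it is at most $CL|w_t(k)|$. Indeed, either $\omega_1\ge c/L$, or $\omega_1=0$ and the first row of $\FT U_t$ vanishes by the convention $\FT q(0)=0$.

Integrating over $\eta$ with \eqref{eq:elem} proves Theorem \ref{th:first} and Theorem \ref{th:all}(a).

\subsubsection{Elimination of the time derivatives}

Suppose that $\Phi$ is pinned and decays exponentially. Then $\ell\le\ell_*\le C\ell$ for all $k$. Let $\rho=\sigma/(\gamma\ell_*^2)$, with a small constant $\sigma$, and consider $|\lambda|\le\rho$, $|\zeta|_\infty\le\sigma/\ell_*$. In this region \eqref{eq:polydisc} and \eqref{eq:ab} apply to every $k$. By \eqref{eq:Sres},
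\[
D(\lambda,\zeta):=1-\int\rmd k\,S^{22}=\frac\lambda\gamma(1+O(\sigma))+O(|\zeta|^2/\gamma^2)=\frac\lambda\gamma+O(\sigma\rho/\gamma).
\]
Fix $\sigma<1/100$ so that the last error is at most $\rho/(2\gamma)$. By Rouch\'e's theorem, $D(\cdot,\zeta)$ has exactly one zero $\lambda_L(\zeta)$ in the disc. It is simple, and hence analytic in $\zeta$. Thus $V$ is analytic on a neighbourhood of the closed polydisc, with $|V|_k\le C$ on the polydisc. It follows that $|V_\alpha|_k\le C(C\ell)^{|\alpha|}$.

Now let $P=\sum_{|\alpha|<N}V_\alpha\zeta^\alpha$. It satisfies the first bound in \eqref{eq:P}, which is all we used about $P$ for short waves.

For long waves, decrease $c_3$ so that $r\le\rho$ and $|\zeta|_\infty\le\sigma/(2\ell_*)$. Then $|V-P|_k\le(C\ell|\eta|)^N$. The argument for \eqref{eq:long} applies to the function $F=V-P$, which is constant in $\lambda$. It remains to show that $(S-V)(\partial_t)\FT T_t$ is negligible.

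The function $S-V$ vanishes at $\lambda=\lambda_L(\zeta)$. By the last expression in \eqref{eq:rankone}, $(S-V)\widetilde T$ therefore has no pole in $|\lambda|\le\rho$. On $|\lambda|=\rho$ we have $|D|\ge\rho/(2\gamma)$, so $|\widetilde T|\le CE/\rho$ by \eqref{eq:row} and \eqref{eq:polydisc}. Hence \eqref{eq:contour} holds for $F=S-V$ with $r$ replaced by $\rho$ in the definition of $\Gamma'$. On this contour $|F|_k\le C$, and $t\rho\ge c/\vep^2$. Both terms of \eqref{eq:contour} are then negligible. This proves Theorem \ref{th:all}(b). \qed

\subsection{Proof of Theorem \ref{th:memory}}

The matrix $Z_t$ corresponds to the term $\rme^{tG^0}w_0$ in \eqref{eq:duhamel}. The Fourier--Laplace transform of the Wigner function of $Y_t$ is $2\widetilde T/\Delta_0$. So the explicit block matrix in the theorem corresponds to $S_0(\partial_t)\FT T_t$, where
\[
S_0=\frac1{\gamma\Delta_0}\begin{pmatrix}2\gamma&\gamma\lambda+a-b\\ \gamma\lambda+b-a&\gamma\Delta_0\end{pmatrix}.
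\]
Let $F=W_1(S-S_0)W_2$. Since $|\rme^{2\pi\ci k_j}-1|\le C\omega(k)$, for both choices of $\mathcal W$ it suffices to bound $\int\rmd\eta\,|F(\partial_t)\FT T_t|$. From \eqref{eq:S},
\[
S-S_0=\Bigl(1-\frac{\Delta}{2\gamma^2\Delta_0}\Bigr)S+\frac1{\gamma\Delta_0}\begin{pmatrix}2\lambda&\lambda^2\\ \lambda^2&\lambda\Delta_0+s\lambda^2\end{pmatrix}.
\]
By \eqref{eq:omega}, \eqref{eq:D0}, \eqref{eq:D} and Lemma \ref{lem:near},
\[
|F|\le C\bigl(|\lambda|/\gamma+|\eta|^2/\gamma^2\bigr)\qquad\text{on }\Sigma .
\]
In particular, $F$ is regular at $0$, and $F(0)=0$ if $\eta=0$. When $a+b>0$, the pole $-(a+b)/\gamma$ of $S_0$ lies inside $\Gamma$. On $\Gamma''$ we have $|\Delta_0|\ge c\gamma^2$, so $|F|\le C\chi^3$ there. We may thus apply Lemma \ref{lem:contour}.

If $|\eta|\le\gamma$, then $|F|\le C|\lambda|/\gamma$ on $\Gamma'$. By \eqref{eq:elem}, the first term of \eqref{eq:contour} is at most $CE(\gamma t)^{-1}\rme^{-c_1R^2|\eta|^2/4}$, and its integral over $\eta$ is at most $C\Theta/(\gamma t)$. If $|\eta|>\gamma$, then $r=c_1\gamma$ and that term is at most $CE\chi^2\rme^{-c\gamma t}$. The second term of \eqref{eq:contour} is always at most $CEL^d\chi^8\rme^{-c\gamma t}$. For large $C_0$, the last two bounds are smaller than $EL^{-d}/(\gamma t)$. \qed

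\section{The boundary driven steady state}\label{sec:ness}

\subsection{The result}

Let $d=1$, and let $\Phi$ be pinned and exponentially decaying. We consider the chain $I=\{1,\dots,L\}$ with fixed boundary conditions, so that the force matrix is $\Phi_I=(\Phi(x-y))_{x,y\in I}$. The velocities flip as before. In addition, Langevin baths of strength $\nu>0$ and temperatures $T_-,T_+$ act at the two ends. They add the term
\[
\nu(T_-\partial_{p_1}^2-p_1\partial_{p_1})+\nu(T_+\partial_{p_L}^2-p_L\partial_{p_L})
\]
to the generator.

The evolution of second moments preserves the order of symmetric matrices, and $\max(T_\pm)\,\diag(\Phi_I^{-1},1)$ is a supersolution. By the Krylov--Bogolyubov argument, there is therefore a stationary state with finite second moments. For any such state, define $C(x,y)$, $T(x)$ and $U(x,k)$ as in \eqref{eq:U}, with $C(x,y)=0$ for $y\notin I$. Let $\varrho(x)$ be the distance from $x\in\Z$ to $\{0,L+1\}$, and let $\beta=|T_+-T_-|/L$. In this Section, constants may depend on $\Phi$, $\gamma$ and $\nu$.

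\begin{theorem}\label{th:ness}
Let $\gamma,\nu>0$ and $L\ge L_0$. For all $1\le x<L$ and $k\in\T$,
\begin{gather}
\bigl|U(x,k)-T(x)U^{(0)}(k)-\ci\nabla T(x)\,U^{(1)}(k)\bigr|\le C\max(T_\pm)\,\rme^{-c\varrho(x)},\label{eq:ness1}\\
\Bigl|\nabla T(x)-\frac{T_+-T_-}L\Bigr|\le C\beta\bigl(L^{-1}+\rme^{-c\varrho(x)}\bigr).\label{eq:ness2}
\end{gather}
\end{theorem}

This proves the conjecture in \cite[Section 5]{LMN}. It shows in addition that, in the bulk, there are no corrections involving higher gradients.

\subsection{Proof of Theorem \ref{th:ness}}

\subsubsection{Representation of the covariance}

For $1<x<L$, set $\gamma_x=\gamma$ and $\theta_x=T(x)$. At the ends, set $\gamma_1=\gamma_L=\gamma+\nu$ and
\[
\gamma_1\theta_1=\gamma T(1)+\nu T_-,\qquad\gamma_L\theta_L=\gamma T(L)+\nu T_+ .
\]
Extend $\theta$ by $T_-$ for $x\le0$ and by $T_+$ for $x>L$. Let $\mathcal A$ be the matrix of the linear system $\dot q=p$, $\dot p_x=-(\Phi_Iq)_x-\gamma_xp_x$. Stationarity means that
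\begin{equation}\label{eq:lyap}
\mathcal AC+C\mathcal A^\top+2\,\diag\bigl(0,(\gamma_x\theta_x)_{x\in I}\bigr)=0 .
\end{equation}
Let $h_t(x,z)\in\R^2$ be the value of $(q_x,p_x)^\top$ for this system, started from a unit momentum at $z$. Let $h^\infty_t(x,z)$ be the same quantity on $\Z$, with interaction $\Phi$ and constant friction $\gamma$.

For small $c'>0$, the function $H+c'q\cdot p$ is comparable to $H$, and its time derivative is at most $-cH$. Thus $\norm{\rme^{t\mathcal A}}\le C\rme^{-ct}$ on $\ell^2$, uniformly in $L$. Conjugation by the weight $\rme^{\sigma|x-z|}$ changes $\mathcal A$ by $O(\sigma)$ in norm, so the decay persists for small $\sigma$. The same applies on $\Z$. Hence
\[
|h_t(x,z)|+|h_t^\infty(x,z)|\le C\rme^{-c(t+|x-z|)}.
\]
For $z\in I$, the restriction of $h^\infty_t(\cdot,z)$ to $I$ solves the finite system with an extra force. This force depends only on the values of $h^\infty_t$ outside $\{2,\dots,L-1\}$, so its $\ell^2$-norm is at most $C\rme^{-c(t+\varrho(z))}$. Duhamel's formula gives a bound of the same form for $h_t-h^\infty_t$. Taking the geometric mean of the two bounds,
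\[
|h_t(x,z)-h^\infty_t(x,z)|\le C\rme^{-c(t+|x-z|+\varrho(z))},\qquad x,z\in I .
\]

Define $K_z(x,y)=2\gamma_z\int_0^\infty h_t(x,z)h_t(y,z)^\top\rmd t$, and set it to zero if $y$ or $z$ lies outside $I$. Define $K^\infty_z$ in the same way on $\Z$, using $h^\infty$ and $\gamma$. For $x\in I$ and $y,z\in\Z$, the above bounds give
\begin{equation}\label{eq:K}
\begin{split}
|K_z(x,y)|+|K^\infty_z(x,y)|&\le C\rme^{-c(|x-z|+|y-z|)},\\
|K_z(x,y)-K_z^\infty(x,y)|&\le C\rme^{-c(|x-z|+|y-z|+\varrho(x))}.
\end{split}
\end{equation}
The unique solution of \eqref{eq:lyap} for given $\theta$ is
\begin{equation}\label{eq:rep}
C(x,y)=\sum_zK_z(x,y)\theta_z .
\end{equation}
For $\theta\equiv1$ the solution is $\diag(\Phi_I^{-1},1)$, so $\sum_zK^{22}_z(x,x)=1$. On the infinite chain, \eqref{eq:Sres} at $\lambda=0$ gives
\begin{equation}\label{eq:KS}
\sum_{y,z\in\Z}\rme^{-2\pi\ci ky+2\pi\ci\eta z}K_z^\infty(0,y)=S\bigl(0,\FT\Phi(k-\eta),\FT\Phi(k)\bigr),\qquad k,\eta\in\T .
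\end{equation}

\subsubsection{A gradient bound}

Put $\mathsf c_{xz}=\gamma_xK_z^{22}(x,x)\ge0$ for $x,z\in I$. The momentum--momentum block of $\rme^{t\mathcal A}$ is symmetric, since its Laplace transform is $\lambda(\lambda^2+\lambda\,\diag(\gamma_x)+\Phi_I)^{-1}$. Hence $\mathsf c_{xz}=\mathsf c_{zx}$. By \eqref{eq:rep},
\[
\sum_{z\in I}\mathsf c_{xz}(\theta_z-\theta_x)=\gamma_x(T(x)-\theta_x).
\]
The right side vanishes for $1<x<L$. At $x=1$ and $x=L$ it equals $\mathsf c_*(\theta_1-T_-)$ and $\mathsf c_*(\theta_L-T_+)$, where $\mathsf c_*=\nu(\gamma+\nu)/\gamma$. Thus $\theta$ is the potential of an electrical network on $\{0,\dots,L+1\}$. Its terminals $0$ and $L+1$ are held at $T_-$ and $T_+$, and are attached to $1$ and $L$ with conductance $\mathsf c_*$.

For $x\ne z$, the momentum component of $h_t(x,z)$ is $-\frac12t^2\Phi(x-z)+O(t^3)$, uniformly in $L$. Therefore $\mathsf c_{xz}\ge c$ when $x-z\in\pm\mathcal F$. Write $1$ as a fixed sum of elements of $\pm\mathcal F$. For $L\ge L_0$, these steps join any $x,x+1\in I$ by a path within $I$: take the positive steps first if $x\le L/2$, and the negative ones first otherwise. In particular the network is connected, and $\theta$ takes values between $T_-$ and $T_+$.

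Dirichlet's principle, with a linear trial potential and \eqref{eq:K}, bounds the effective conductance by $C/L$. So the total current is at most $C\beta$. No edge carries more than the total current. Indeed, the currents across a cut defined by a level of $\theta$ all have the same sign and add up to the total. Using the paths just described, we obtain
\begin{equation}\label{eq:lip}
|\nabla\theta(x)|\le C\beta\qquad\text{for all }x\in\Z .
\end{equation}
By \eqref{eq:K} and \eqref{eq:rep}, we then also have $|T(x)-\theta_x|\le C\beta$ at $x=1,L$. It therefore suffices to prove the theorem with $\theta$ in place of $T$.

\subsubsection{The profile is affine in the bulk}

Let $\kappa(z)=K_z^{\infty,22}(0,0)$. This is an even, exponentially decaying probability distribution on $\Z$. We claim that
\begin{equation}\label{eq:harm}
|(\kappa*\theta)(x)-\theta_x|\le C\beta\rme^{-c\varrho(x)},\qquad x\in\Z .
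\end{equation}
For $1<x<L$, subtract the identity $\sum_zK^{22}_z(x,x)(\theta_z-\theta_x)=0$ and use \eqref{eq:K} and \eqref{eq:lip}. For $x=1,L$, use \eqref{eq:lip} alone. For $x\notin I$, use in addition that $\theta_z=\theta_x$ when $|z-x|\le\varrho(x)$.

By \eqref{eq:KS}, \eqref{eq:Sres} and the Plancherel argument used for \eqref{eq:omega},
\[
1-\FT\kappa(\eta)=\int_\T\rmd k\,\frac{(a-b)^2}{2\gamma^2(a+b)+(a-b)^2}\ge c|\eta|^2 .
\]
Hence $(2-2\cos2\pi\eta)/(1-\FT\kappa(\eta))$ is analytic near the real axis, and its Fourier coefficients decay exponentially. Convolving $\kappa*\theta-\theta$ with these coefficients produces the second difference of $\theta$. So \eqref{eq:harm} implies
\begin{equation}\label{eq:second}
|\theta_{x+1}-2\theta_x+\theta_{x-1}|\le C\beta\rme^{-c\varrho(x)} .
\end{equation}
It follows that $\nabla\theta(x)=\nabla\theta(\lfloor L/2\rfloor)+O(\beta\rme^{-c\varrho(x)})$ for $0\le x\le L$. Summing over these $x$ gives $(L+1)\nabla\theta(\lfloor L/2\rfloor)=T_+-T_-+O(\beta)$. This proves \eqref{eq:ness2}.

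For every sufficiently small $c'>0$, \eqref{eq:second} also gives
\[
|\theta_{x+z}-\theta_x-z\nabla\theta(x)|\le C\beta z^2\rme^{c'|z|-c'\varrho(x)}.
\]
Combining this with \eqref{eq:K} and \eqref{eq:rep},
\[
U(x,k)=\sum_{y,z\in\Z}\rme^{-2\pi\ci ky}K^\infty_z(0,y)\bigl(\theta_x+z\nabla\theta(x)\bigr)+O\bigl(\max(T_\pm)\rme^{-c'\varrho(x)}\bigr).
\]
The right side of \eqref{eq:KS} equals $U^{(0)}+\ci(2\pi\ci\eta)U^{(1)}+O(\eta^2)$. Comparing the terms of order $0$ and $1$ in $\eta$ shows that the sum above is $\theta_xU^{(0)}+\ci\nabla\theta(x)U^{(1)}$. This proves \eqref{eq:ness1}. \qed

\section{Discussion}\label{sec:discussion}

The kinetic derivation in \cite{LMN} assumes that the profile varies on a scale much larger than $\gamma^{-1}$. For a pinned lattice, Theorem \ref{th:first} shows that this condition, strengthened by the square root of a logarithm, implies the predicted form of the correlations. No spatial averaging is needed, and there is no upper limit on the time.

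The higher corrections are all generated by the rational function \eqref{eq:S}. For example, \eqref{eq:Sres} and \eqref{eq:ab} give, for $N=3$,
\begin{equation}\label{eq:U22}
U^{22}_t(x,k)=T_t(x)-\gamma^{-1}\partial_tT_t(x)+\gamma^{-2}(v(k)\cdot\nabla)^2T_t(x)+O(\Theta\vep^3).
\end{equation}
The momentum--momentum correlations, which have no first order correction, thus deviate from equilibrium at second order. With pinning, the same computation gives $\lambda_L(\zeta)=\gamma^{-1}\int\rmd k\,(v\cdot\zeta)^2$ up to terms of third order in $\zeta$. This recovers the conductivity obtained from kinetic theory in \cite{LMN}.

Our results concern second moments only. Assumption \ref{ass} excludes dispersion relations with a degenerate zero, such as $\omega(k)\sim|k|^2$, and those with a zero at $k\ne0$. The steady state theorem is proven for pinned chains, and we have not tracked the dependence of its constants on $\gamma$.

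\appendix

\section{The damped oscillator}\label{app:comp}

\emph{Proof of \eqref{eq:Sres}.} The entries of \eqref{eq:S} satisfy
\begin{gather*}
\lambda S^{11}=S^{12}+S^{21},\qquad sS^{12}=S^{22}-bS^{11},\qquad sS^{21}=S^{22}-aS^{11},\\
(\lambda+2\gamma)S^{22}+aS^{12}+bS^{21}=2\gamma .
\end{gather*}
The first three are immediate. The last is the identity
\[
(\lambda+2\gamma)s(\lambda s+a+b)+(a+b)\lambda s+(a-b)^2=\Delta .
\]
Multiplying the four equations by $\omega_1\omega_2$, $\omega_1$, $\omega_2$ and $1$ gives $(\lambda-G^0)W_1SW_2=2\gamma u$. Subtracting $2\gamma s(\lambda s+a+b)$ from both sides of the last identity gives the formula for $1-S^{22}$.

\medskip
\emph{Decay of $\rme^{tA(\omega)}$.} Let $\dot y=A(\omega)y$ with $y\in\R^2$. Then $\partial_t|y|^2=-2\gamma y_2^2$, so $\rme^{tA(\omega)}$ is a contraction. For $\omega>0$, let $\sigma=\frac12\min(\gamma/\omega,\omega/\gamma)$. Then
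\[
\partial_t(|y|^2+\sigma y_1y_2)=-(2\gamma-\sigma\omega)y_2^2-\sigma\omega y_1^2-\sigma\gamma y_1y_2\le-\gamma y_2^2-\tfrac12\sigma\omega y_1^2\le-\frac{|y|^2}{4\tau}.
\]
Since $\sigma\le\frac12$, this yields $|\rme^{tA(\omega)}|\le C\rme^{-ct/\tau}$ with absolute constants.

\section{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

(a) The matrix $A(\omega(k))$ has an eigenvalue with real part at least $-9/(2\tau)$. Indeed, if $\omega\ge\gamma/2$, the real part is $-\gamma/2$ and $\tau\le9/\gamma$. Otherwise the larger eigenvalue is at least $-2\omega^2/\gamma$, and $\tau\le9\gamma/(4\omega^2)$.

Put all the energy in the modes $\pm k$, with $(\omega\FT q(k),\FT p(k))$ a corresponding eigenvector. Its squared length is $EL^d$. Average this configuration over translations. For $\eta=0$, the convolution term in \eqref{eq:duhamel} has nonnegative trace, since $\FT T_t(0)\ge0$. Hence
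\[
\sqrt2\,|U_t(x,k)|_k\ge L^{-d}\Tr w_t(k)\ge E\rme^{-9t/\tau}.
\]
The statements about $T_t$ follow from translation invariance and conservation of energy.

\medskip
(b) Let the variables $(\Phi_L^{1/2}q)_x$ and $p_x$ initially be independent centred Gaussians of variance $1+\cos(2\pi x_1/L)$. Then $E=L^d$, and $T_t(x)$ depends only on $x_1$. For $\eta=e_1/L$, $w_0(k)$ is $E/2$ times the identity matrix. By \eqref{eq:fg},
\[
\partial_t\int\rmd k\,\Tr w_t=\int\rmd k\,(\omega_2-\omega_1)(w_t^{12}-w_t^{21}),\qquad
2\gamma\int_0^\infty\norm{g_t}^2\rmd t\le\norm{w_0}^2 .
\]
The Schwarz inequality gives $|\int\rmd k\,\Tr w_t-E|\le CER/L$. Fix $c_0$ so that this is at most $E/2$ when $R=c_0L$.

At this time $\Theta$ is comparable to $1$, and $\vep$ is comparable to $(\gamma L)^{-1}$ for every $k$. The hypothesis on $\gamma$ makes $\vep$ small and implies \eqref{eq:cond} for $N\le3$. Theorem \ref{th:all}(a) with $N=1$ gives $E/2\le C|\FT T_t(\eta)|+CE\vep$. Thus $|\FT T_t(\eta)|\ge cE$, and so $|\nabla_1^2T_t(x)|\ge cL^{-2}$ for some $x$.

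By connectivity there is $k\in\Lambda_L^*$ with $|v_1(k)|\ge c$, whereas $v(0)=0$. By \eqref{eq:U22},
\[
|U_t^{22}(x,k)-U^{22}_t(x,0)|\ge c(\gamma L)^{-2}-C\vep^3\ge c\,\Theta\vep^2 .
\]
The first order formula assigns the same value $T_t(x)$ to both entries. Its error is therefore at least $c\,\Theta\vep^2/2$ at $k$ or at $0$.

\medskip
(c) The $n$ residue classes do not interact. A product of Gibbs states on these classes, with different temperatures, is stationary. It satisfies $U_t(x,k)=T(x)U^{(0)}(k)$ exactly. Since $\omega$ is not constant, $\nabla T(x)U^{(1)}(k)\ne0$ for some $x,k$ when $L$ is large. The left side of \eqref{eq:first} is then a positive constant, while the right side tends to zero as $t\to\infty$. \qed

\end{document}
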